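# Pseudolocality for the $G_2$-Laplacian flow without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of the pseudolocality theorem of He and Yan for the $G_2$-Laplacian flow, including its volume and injectivity radius estimates. We evaluate Perelman's entropy on two Gaussians, pushed forward by the exponential map. One detects curvature and the other detects short geodesic loops. The proof uses no heat kernel estimate, Harnack inequality, noncollapsing theorem, $\epsilon$-regularity theorem or limit of flows. It also shows that one may take $\delta(\alpha)=\exp(-C\alpha^{-2})$.

## 1. Introduction

A *density* on a Riemannian manifold $(M^n,g)$ is a function $u\ge0$ with $\sqrt u$ Lipschitz and $\int u\,dV=1$. Perelman's entropy is
$$
\mathcal W(g,u,\tau)=\int\Big(\tau\big(4|\nabla\sqrt u|^2+Ru\big)-u\log u\Big)dV-\frac n2\log(4\pi\tau)-n .
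$$
The local entropy $\mu(\Omega,g,\tau)$ is its infimum over densities compactly supported in $\Omega$. We write $B_t$ and $d_t$ for balls and distances of $g(t)$, $\mathbb B_r\subset\mathbb R^n$ for the Euclidean ball of radius $r$, and $\omega_n=|\mathbb B_1|$.

**Theorem A** (He–Yan [HY, Theorem 2.13]). *For each $\alpha\in(0,1]$ there is $\delta>0$ with the following property. Let $(M^7,\varphi(t),g(t))_{t\in[0,T]}$ be a Laplacian flow of closed $G_2$-structures on a closed manifold, with torsion $|T_\varphi|^2\le\Lambda$ and $T\le\delta/\Lambda$. Let $x_0\in M$, and suppose that*
$$
\mu\big(B_0(x_0,\delta^{-1}\sqrt t),g(0),t\big)\ge-\delta\qquad\text{for all }t\in(0,T].\tag{1}
$$
*Then for $t\in(0,T]$, $x\in B_t(x_0,\alpha^{-1}\sqrt t)$ and $0<r\le\alpha^{-1}\sqrt t$,*
$$
|\mathrm{Rm}|(x,t)\le\frac\alpha t,\qquad \operatorname{inj}(x,t)\ge\alpha^{-1}\sqrt t,\qquad |B_t(x,r)|\ge(1-\alpha)\omega_7r^7 .
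$$

### Previous proofs

Pseudolocality for Ricci flow is due to Perelman [P, §10], and the formulation by local entropy is due to Wang [W]. Both proofs use a differential Harnack inequality and blow-up arguments. Chan, Ma and Zhang [CMZ] gave another proof, using Bamler's Nash entropy estimates and $\epsilon$-regularity theorem [B]. Huang and Peng treated complete Ricci flows without curvature bounds, first under global hypotheses [HP1] and then under Wang's local hypothesis [HP2]. Both of their papers use blow-up, and the second uses the Harnack inequality.

That inequality is not available for the Laplacian flow. The proof in [HY], the only proof of Theorem A that we know, first extends much of [B] to this flow. This includes heat kernel upper bounds, the dependence of Nash entropy on its base point, noncollapsing and $P^*$-parabolic neighbourhoods. It then runs three successive blow-up arguments.

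### What is new

We replace this machinery by one elementary entropy estimate (Proposition 1) and two explicit test functions. The argument is quantitative, and it uses only the metrics.

Put $E=\partial_tg+2\,\mathrm{Ric}$. We say that $g(t)$, $t\in[0,T]$, *satisfies Shi's estimates with constant $S$* if the following holds.

> **(S)** If $r^2\le t\le T$ and $|\mathrm{Rm}|\le r^{-2}$ on $B_s(x,r)$ for all $s\in[t-r^2,t]$, then at $(x,t)$ we have $|\nabla^k\mathrm{Rm}|\le Sr^{-2-k}$ for $k\le6$, and $\big|\partial_t|\mathrm{Rm}|^2\big|\le Sr^{-6}$.

**Theorem B.** *Given $n\ge2$ and $S$, there are $\delta_0,C>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be a smooth family of metrics on a closed manifold $M^n$ satisfying (S). Suppose that (1) holds for some $\delta\in(0,\delta_0]$, and that*
$$
|E|\le\delta/T\ \text{ on }M\times[0,T],\qquad R_{g(0)}\ge-1/T\ \text{ on }M .
$$
*Put $D=\delta^{-1/48}$. Then for $t\in(0,T]$, $x\in B_t(x_0,D\sqrt t)$ and $0<r\le\sqrt{t\log D}$,*
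$$
|\mathrm{Rm}|(x,t)\le\frac{CD^{-4}}t,\qquad \operatorname{inj}(x,t)\ge\sqrt{t\log D},\qquad |B_t(x,r)|\ge(1-CD^{-2})\omega_nr^n .
$$

Theorem B also applies to Ricci flow. There, like the argument of [HY], it needs a closed manifold and a global scalar curvature lower bound, which [W] and [HP2] do not.

Besides textbook Riemannian geometry and the maximum principle, the proof of Theorem B uses Perelman's first variation formula and the Brascamp–Lieb inequality. Both are stated where they are used. No result of [HY] is used. Lemma 3 is a uniform version of an expansion of Cheng [Cg], and we prove it here. The rigidity theorem that follows from that expansion was applied to blow-up limits in [HP1].

### Theorem B implies Theorem A

We use the following standard fact. If $|\partial_sg|\le\kappa$ on $B_s(x,r)$ for all $s\in[a,b]$, then
$$
B_t\big(x,e^{-\kappa(b-a)}r\big)\subset B_s(x,r)\qquad\text{for all }s,t\in[a,b].\tag{2}
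$$
Indeed, a curve starting at $x$ lies in $B_s(x,r)$ as long as its length is less than $r$. During that time the logarithm of its length changes at rate at most $\kappa/2$.

We quote the following from Lotay and Wei [LW, §§2–4]. Along the Laplacian flow,
$$
E_{ij}=-\tfrac23|T_\varphi|^2g_{ij}-4(T_\varphi)_i{}^k(T_\varphi)_{kj},\qquad R=-|T_\varphi|^2,\qquad|\nabla T_\varphi|\le C|\mathrm{Rm}| .
$$
Moreover, suppose $|\mathrm{Rm}|+|\nabla T_\varphi|$ is bounded on $B_a(x,r)\times[a,b]$. Then each covariant derivative of $\mathrm{Rm}$ and $T_\varphi$ at $(x,b)$ is bounded in terms of its order, that bound, $r$ and $b-a$.

Rescaling to $r=1$ and using (2) to pass to a fixed ball, we obtain (S) with a universal constant. For the time derivative, note that $\partial_t\mathrm{Rm}=\nabla^2\partial_tg+\mathrm{Rm}*\partial_tg$ schematically.

Under the hypotheses of Theorem A we have $|E|\le6\Lambda\le6\delta/T$ and $R\ge-\delta/T$. Also, (1) remains true when $\delta$ is increased. So Theorem B applies with $6\delta$ in place of $\delta$. It gives Theorem A once $\log D\ge\alpha^{-2}$ and $CD^{-2}\le\alpha$. Thus $\delta=\exp(-C'\alpha^{-2})$ suffices, for a universal $C'$. ∎

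### Conventions

From now on we assume the hypotheses of Theorem B, with $M$ connected. Constants $C,c>0$ and implied constants depend only on $n$ and $S$, and $\delta_0$ is small in terms of them. The hypotheses are invariant under parabolic rescaling. We put $\varepsilon=\sqrt\delta$.

## 2. The entropy estimate

Let $\Box=\partial_t-\Delta$. If $\Box\zeta=0$, Bochner's formula gives
$$
\Box|\nabla\zeta|^2=-2|\nabla^2\zeta|^2-E(\nabla\zeta,\nabla\zeta)\le\frac\delta T|\nabla\zeta|^2 .\tag{3}
$$
Define $w$ and $\rho$ on $M\times[0,T]$ by
$$
\Box w=0,\qquad w(\cdot,0)=d_0(x_0,\cdot),\qquad \rho=\sqrt t-\varepsilon w .
$$
Both functions are continuous, are smooth for $t>0$, and scale like lengths. Approximating the initial value by smooth functions, we get from (3) and the maximum principle that
$$
w\ge0,\qquad|\nabla w|\le2 .
$$
We work in the region $\{\rho>0\}$, a variant of Bamler's $P^*$-neighbourhoods [B].

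A density $u$, or the measure $\nu=u\,dV$, has *Poincaré constant at most $P$* if $\operatorname{Var}_\nu(\zeta)\le P\int|\nabla\zeta|^2d\nu$ for all smooth, and hence all Lipschitz, functions $\zeta$.

**Proposition 1.** *Let $s,\tau>0$ with $s+\tau\le T$. Let $u$ be a smooth density on $(M,g(s))$, supported in $\{\rho(\cdot,s)\ge0\}$, with Poincaré constant at most $32\tau$. Then $\mathcal W(g(s),u,\tau)\ge-C\varepsilon$.*

The idea is to flow $u$ back to time $0$ and cut it off. A little mass may have escaped to a region where we know nothing about the entropy. The Poincaré inequality shows that removing this mass costs little.

*Proof.* Rescale so that $s+\tau=1$. Then $T\ge1$, so $|E|\le\delta$ and $R_{g(0)}\ge-1$. Solve the conjugate heat equation $\partial_t(u_t\,dV)=-\Delta u_t\,dV$ backwards from $u_s=u$. The measures $\nu_t=u_t\,dV$ are probability measures, $u_t>0$ for $t<s$, and
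$$
\frac d{dt}\int\zeta\,d\nu_t=\int\Box\zeta\,d\nu_t\tag{4}
$$
for every smooth $\zeta$.

*Step 1: almost monotonicity* (as in Chen [Cn]). Put $\Sigma=\mathrm{Ric}-\nabla^2\log u-g/2\tau$. For variations of $g$ and $\tau$ that fix the measure $\nu=u\,dV$, Perelman's first variation formula ([P, §§1, 3]; see [KL, §12]) reads
$$
\dot{\mathcal W}=\int\langle\dot\tau g-\tau\dot g,\Sigma\rangle\,d\nu .
$$
Pulling back by the flow of $\nabla\log u_t$ makes $\nu_t$ constant, and gives $\dot g=E-2\,\mathrm{Ric}+2\nabla^2\log u_t$. With scale parameter $1-t$ we obtain
$$
\frac d{dt}\mathcal W(g(t),u_t,1-t)=(1-t)\int\langle2\Sigma-E,\Sigma\rangle\,d\nu_t\ge-\frac{\delta^2}8 .
$$
Therefore
$$
\mathcal W(g(s),u,\tau)\ge\mathcal W(g(0),u_0,1)-\delta^2 .\tag{5}
$$
If $u$ has zeros, apply this to $(1-\eta)u+\eta/\operatorname{vol}(M,g(s))$ and let $\eta\to0$.

*Step 2: $\nu_0$ has Poincaré constant at most $64$.* This is the semigroup argument of Bakry and Émery, used for Ricci flow by Hein and Naber [HN]. Extend a smooth function $\zeta_0$ to a solution of $\Box\zeta=0$. By (3) and (4),
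$$\int|\nabla\zeta_t|^2d\nu_t\le2\int|\nabla\zeta_0|^2d\nu_0 .$$
Applying (4) to $\zeta$ and $\zeta^2$ gives
$$
\operatorname{Var}_{\nu_0}(\zeta_0)=\operatorname{Var}_{\nu_s}(\zeta_s)+2\int_0^s\!\!\int|\nabla\zeta_t|^2d\nu_t\,dt\le2(32\tau+2s)\int|\nabla\zeta_0|^2d\nu_0 .
$$

*Step 3: cutting off.* We now work with $g(0)$. Let $d=d_0(x_0,\cdot)$, and put
$$
h=(1-2\delta d)_+,\qquad m=\int h^2d\nu_0,\qquad v=h^2u_0/m .
$$
By (4) and the support assumption, $\int d\,d\nu_0=\int w(\cdot,s)\,d\nu_s\le1/\varepsilon$. Since $0\le1-h^2\le4\delta d$, we get $1-4\varepsilon\le m\le1$.

For a density $u$ write
$$
J(u)=\int\big(4|\nabla\sqrt u|^2+(R+1)u\big)dV,\qquad H(u)=-\int u\log u\,dV .
$$
Both terms in $J$ are nonnegative, and
$$|\nabla(h\sqrt{u_0})|^2\le(1+\varepsilon)|\nabla\sqrt{u_0}|^2+4\delta^2(1+\varepsilon^{-1})u_0 .$$
Hence, for a constant $C_1$,
$$
J(v)\le J(u_0)+C_1\varepsilon\big(J(u_0)+1\big).\tag{6}
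$$
Next,
$$
H(v)-H(u_0)=-\frac1m\operatorname{Cov}_{\nu_0}(h^2,\log u_0)-\frac1m\int h^2\log h^2\,d\nu_0+\log m .
$$
By Cauchy–Schwarz and Step 2, applied to $h^2$ and to $\log u_0$, the covariance is at most $64\cdot4\delta\cdot J(u_0)^{1/2}$ in absolute value. Also $-h^2\log h^2\le1-h^2$ and $\log m\le0$. So, after enlarging $C_1$,
$$
H(v)\le H(u_0)+C_1\varepsilon\big(J(u_0)+1\big).\tag{7}
$$

We have no bound on $J(u_0)$, but a small change of scale absorbs it. With $\theta=1-2C_1\varepsilon$, inequalities (6) and (7) give
$$\theta J(v)+H(v)\le J(u_0)+H(u_0)+2C_1\varepsilon .$$
Thus
$$
\mathcal W(g(0),v,\theta)\le\mathcal W(g(0),u_0,1)+C\varepsilon .
$$
The density $v$ is supported in $\{d\le1/(2\delta)\}\subset B_0(x_0,\delta^{-1}\sqrt\theta)$. So the left side is at least $-\delta$ by (1). Together with (5), this proves the proposition. ∎

## 3. Gaussian test functions

We build test functions in a tangent space and push them forward, so no injectivity radius bound is needed.

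The Brascamp–Lieb inequality [BL] says the following. If $U:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ is such that $U-|z|^2/(2P)$ is convex and $e^{-U}dz$ is a probability measure, then this measure has Poincaré constant at most $P$.

Fix a smooth log-concave function $\chi:\mathbb R^n\to[0,1]$ that is compactly supported in $\mathbb B_1$ and equals $1$ on $\mathbb B_{1/2}$. A *truncated Gaussian* on $\mathbb B_a$ is a probability measure proportional to $\chi^2(z/a)\gamma$, where $\gamma$ is a centred Gaussian measure. If $\gamma$ has covariance at most $4\tau I$, the truncated Gaussian has Poincaré constant at most $4\tau$.

**Corollary 2.** *Let $s,\tau>0$ with $s+\tau\le T$. Let $\Phi:\mathbb B_a\to M$ be a local diffeomorphism with image in $\{\rho(\cdot,s)\ge0\}$, and put $\tilde g=\Phi^*g(s)$. Let $\tilde u$ be a density on $(\mathbb B_a,\tilde g)$ with $\sqrt{\tilde u}$ smooth. Suppose that:*

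- *$\tilde g$ is within a factor $2$ of the Euclidean metric;*
- *$\tilde u\,dV_{\tilde g}$ is within a factor $2$ of a truncated Gaussian on $\mathbb B_a$ for which $\gamma$ has covariance at most $4\tau I$.*

*Put $u(x)=\sum_{\Phi(z)=x}\tilde u(z)$. Then*
$$
0\le\int\tilde u\log\frac{u\circ\Phi}{\tilde u}\,dV_{\tilde g}\le\mathcal W(\tilde g,\tilde u,\tau)+C\varepsilon .\tag{8}
$$

*Proof.* The first inequality holds because $u\circ\Phi\ge\tilde u$.

Since $\tilde u$ has compact support, $u$ is a smooth density, and $u\,dV$ is the push-forward of $\tilde u\,dV_{\tilde g}$. Using $\operatorname{Var}_\nu(\zeta)=\min_b\int(\zeta-b)^2d\nu$, we see that $\tilde u$ has Poincaré constant at most $2^3\cdot4\tau$. Testing with $\zeta\circ\Phi$ gives the same bound for $u$. So Proposition 1 applies to $u$.

By Cauchy–Schwarz, $|\nabla\sqrt u|^2(x)\le\sum_{\Phi(z)=x}|\nabla\sqrt{\tilde u}|^2(z)$. The scalar curvature terms of the two entropies agree, and $\int u\log u\,dV=\int\tilde u\log(u\circ\Phi)\,dV_{\tilde g}$. Hence
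$$
-C\varepsilon\le\mathcal W(g(s),u,\tau)\le\mathcal W(\tilde g,\tilde u,\tau)-\int\tilde u\log\frac{u\circ\Phi}{\tilde u}\,dV_{\tilde g}.\qquad∎
$$

**Lemma 3** (cf. Cheng [Cg]). *Let $g$ be a metric with $|\mathrm{Rm}|\le1$ and $|\nabla^k\mathrm{Rm}|\le C$ for $k\le6$ on $B(y,1)$. Let $\tilde g=\exp_y^*g$ on $\mathbb B_1\subset T_yM$. Let $\gamma$ be the centred Gaussian with covariance $2\tau e^{2A}$, where $A=\frac\tau3\mathrm{Ric}(y)$, and let $\tilde u\,dV_{\tilde g}$ be its truncation on $\mathbb B_1$. Then for $0<\tau\le c$,*
$$
\mathcal W(\tilde g,\tilde u,\tau)=-\frac{\tau^2}6|\mathrm{Rm}|^2(y)+O(\tau^3).
$$

*Proof.* We use three standard facts about normal coordinates $z$. By Rauch's theorem, $\tilde g$ is a metric within a factor $2$ of the Euclidean one. By the Jacobi equation, its coefficients are bounded in $C^6$ (see [E]). Finally, writing $dV_{\tilde g}=e^jdz$, the Taylor series of $j$ begins with the terms
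$$
j_2=-\tfrac16\mathrm{Ric}(z,z),\qquad j_3=-\tfrac1{12}\nabla_z\mathrm{Ric}(z,z),
$$
$$
j_4=-\tfrac1{40}\nabla^2_{z,z}\mathrm{Ric}(z,z)-\tfrac1{180}|\mathrm{Rm}(\cdot,z,z,\cdot)|^2,
$$
with all tensors evaluated at $y$ (see [G]).

The $\gamma$-mass outside $\mathbb B_{1/2}$ is $O(e^{-c/\tau})$. So, up to $O(\tau^3)$,
$$
\mathcal W=\int_{\mathbb B_{1/2}}\big(\tau(|\nabla f|^2+R)+f-n\big)d\gamma,\qquad f=\frac{|e^{-A}z|^2}{4\tau}+\operatorname{tr}A+j .
$$
Write $\partial$ and $\Delta_0$ for the Euclidean gradient and Laplacian. We have $\partial f=z/2\tau+O(|z|)$. The matrix $\tilde g^{-1}-I$ is $O(|z|^2)$, and it annihilates $z$ by Gauss's lemma. Hence $|\nabla f|^2=|\partial f|^2+O(|z|^4)$.

Since $\int|z|^kd\gamma=O(\tau^{k/2})$, each of the following changes costs $O(\tau^3)$: replacing $|\nabla f|$ by $|\partial f|$; replacing $j$ and $R$ by their Taylor polynomials of degrees $5$ and $3$; and then integrating over all of $\mathbb R^n$.

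Let $\mathbb E$ denote integration against $\gamma$. Integration by parts gives $\mathbb E\langle e^{-2A}z,\partial j\rangle=2\tau\,\mathbb E\Delta_0j$. Therefore
$$
\mathcal W=\operatorname{tr}\big(\tfrac12e^{-2A}+A-\tfrac12I\big)+\mathbb E\big[\tau|\partial j|^2+\tau R+j+2\tau\Delta_0j\big]+O(\tau^3).
$$
Odd polynomials have mean zero. Up to $O(\tau^3)$, and with curvature evaluated at $y$ on the right, the remaining terms are
$$
\begin{aligned}
\operatorname{tr}\big(\tfrac12e^{-2A}+A-\tfrac12I\big)&=\tfrac19\tau^2|\mathrm{Ric}|^2,\\
\mathbb E\big[\tau|\partial j|^2\big]&=\tfrac29\tau^2|\mathrm{Ric}|^2,\\
\mathbb E[\tau R]&=\tau R+\tau^2\Delta R,\\
\mathbb E[j_2+2\tau\Delta_0j_2]&=-\tau R-\tfrac29\tau^2|\mathrm{Ric}|^2,\\
\mathbb E[j_4+2\tau\Delta_0j_4]=5\,\mathbb E[j_4]&=-\tau^2\Delta R-\tfrac19\tau^2|\mathrm{Ric}|^2-\tfrac16\tau^2|\mathrm{Rm}|^2 .
\end{aligned}
$$
For the last line, use $\mathbb E[z^az^bz^cz^d]=4\tau^2(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})+O(\tau^3)$. The three contractions of $\nabla^2\mathrm{Ric}$ sum to $2\Delta R$, by the contracted second Bianchi identity. Those of the quadratic term sum to $|\mathrm{Ric}|^2+\frac32|\mathrm{Rm}|^2$, by the first Bianchi identity. Adding the five lines proves the lemma. ∎

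## 4. The curvature estimate

Where curvature is bounded, the Lipschitz bound on $w$ controls its variation in time. The barrier argument goes back to Kruzhkov.

**Lemma 4.** *Let $0<a\le b\le T$ and $b-a\le r^2\le T$. If $|\mathrm{Rm}|\le r^{-2}$ on $B_t(x,r)$ for all $t\in[a,b]$, then $|w(x,b)-w(x,a)|\le Cr$.*

*Proof.* Rescale so that $r=1$. Then $|\partial_tg|\le C$ on these balls. Let $\psi=\pm(w-w(x,a))$, and let $(y,t)$ maximize
$$
F(y,t)=\psi(y,t)-3d_t(x,y)^2-N(t-a)
$$
on $M\times[a,b]$, where $N$ is a large constant. From $F(y,t)\ge F(x,t)$ and $|\nabla\psi|\le2$ we get $d_t(x,y)\le2/3$.

Suppose $t>a$. Laplacian comparison gives $\Delta d_t(x,\cdot)^2\le C$ at $y$ in the barrier sense, so $\Delta\psi(y,t)\le C$.

Let $\ell(t')$ be the $g(t')$-length of a fixed $g(t)$-minimizing geodesic from $x$ to $y$. Then $\ell(t')\ge d_{t'}(x,y)$, with equality at $t'=t$. So $\psi(y,t')-3\ell(t')^2-Nt'$ attains its maximum over $[a,t]$ at $t$. As $|(\ell^2)'(t)|\le C$, this gives $\partial_t\psi(y,t)\ge N-C$. For large $N$ this contradicts $\Box\psi=0$.

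Hence $t=a$, and $\max F\le2d_a(x,y)\le2$. In particular $\psi(x,b)\le2+N$. ∎

Now define
$$
K=\max_{M\times[0,T]}\rho_+^2|\mathrm{Rm}|,\qquad\text{and}\qquad r(x,t)=\frac{\rho(x,t)}{10\sqrt{1+K}}\quad\text{where }\rho>0 .
$$
Note that $r\le\rho/10\le\sqrt t/10$.

**Step 1.** *Let $\rho_0=\rho(x,t)>0$ and $r=r(x,t)$. Then*
$$
\rho\ge\rho_0/2\quad\text{and}\quad|\mathrm{Rm}|\le r^{-2}\qquad\text{on }B_s(x,r),\text{ for all }s\in[t-r^2,t].\tag{9}
$$

Let $[a,t]$ be the largest subinterval of $[t-r^2,t]$ ending at $t$ on which $\rho(x,\cdot)\ge3\rho_0/4$. Let $s\in[a,t]$. Since $|\nabla\rho|\le2\varepsilon\le1$, we have $\rho\ge\rho_0/2$ on $B_s(x,r)$. Hence $|\mathrm{Rm}|\le4K/\rho_0^2\le r^{-2}$ there. Lemma 4 now gives
$$
\rho(x,a)\ge\rho_0-(\sqrt t-\sqrt a)-C\varepsilon r\ge\rho_0-2r>3\rho_0/4 .
$$
So $a=t-r^2$, which proves (9). In particular, (S) applies with radius $r(x,t)$ at every point where $\rho>0$.

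**Step 2.** *We have $K\le C\varepsilon^{1/6}=CD^{-4}$.*

We may assume $K>0$. Let it be attained at $(y,t)$, and rescale so that $r(y,t)=1$. Then
$$
|\mathrm{Rm}|(y,t)=\frac K{100(1+K)} .
$$
By (9), on $B_s(y,1)$ with $s\in[t-1,t]$ we have $\rho>0$, $|\mathrm{Rm}|\le1$ and $r(\cdot,s)\ge1/2$. So (S) gives $|\nabla^k\mathrm{Rm}|\le C$ for $k\le6$ and $\big|\partial_s|\mathrm{Rm}|^2\big|\le C$ there.

Take $\tau=\varepsilon^{1/3}$ and $s=t-\tau$. Apply Corollary 2 to the exponential map of $g(s)$ at $y$ and the density of Lemma 3. This gives
$$
0\le-\frac{\tau^2}6|\mathrm{Rm}|^2(y,s)+C\tau^3+C\varepsilon .
$$
Thus $|\mathrm{Rm}|^2(y,s)\le C\tau$, and the bound on the time derivative gives $|\mathrm{Rm}|^2(y,t)\le C\tau$. So $K/(1+K)\le C\varepsilon^{1/6}$. For small $\varepsilon$ this proves the claim.

**Step 3.** *We have $w(x_0,t)\le C\sqrt t$ on $[0,T]$.*

Let $b\le T$ be maximal such that $t|\mathrm{Rm}|\le1$ on $B_t(x_0,\sqrt t)$ for all $t\in(0,b)$. Then $b>0$, because the flow is smooth and $M$ is closed.

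For $t<b$, Lemma 4 with $r=\sqrt{t/2}$ gives $|w(x_0,t)-w(x_0,t/2)|\le C\sqrt t$. Sum over dyadic intervals and use $w(x_0,0)=0$. This gives $w(x_0,t)\le C_2\sqrt t$ on $[0,b]$.

Suppose $b<T$. By continuity, $w(x_0,t)\le2C_2\sqrt t$ on a longer interval. On that interval, $\rho\ge\sqrt t-\varepsilon(2C_2+2)\sqrt t\ge\sqrt t/2$ on $B_t(x_0,\sqrt t)$. Hence $t|\mathrm{Rm}|\le4K\le1$ there, contradicting the maximality of $b$. So $b=T$.

**Conclusion.** By Step 3, $w\le(C+20D)\sqrt t$ on $B_t(x_0,10D\sqrt t)$. Since $\varepsilon=D^{-24}$, we obtain
$$
\rho\ge\frac{\sqrt t}2\quad\text{and}\quad|\mathrm{Rm}|\le\frac{4K}t\le\frac{CD^{-4}}t\qquad\text{on }B_t(x_0,10D\sqrt t),\quad 0<t\le T.\tag{10}
$$
This contains the curvature estimate of Theorem B.

## 5. Injectivity radius and volume

Rescale so that the time in question is $t=1$. Fix $x\in B_1(x_0,D)$, and put $\lambda=\sqrt{\log D}$.

By (10), for $s\in[\frac12,1]$ we have $\rho>0$ and $|\mathrm{Rm}|+|\partial_sg|\le CD^{-4}$ on $B_s(x_0,7D)$. By (2), each of these balls contains $B_1(x_0,2D)$, and hence $B_1(x,D)$.

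Let $\Phi:\mathbb B_D\to M$ be the exponential map of $g(1)$ at $x$. By Rauch's theorem it is a local diffeomorphism, and $\Phi^*g(1)$ is within a factor $1+CD^{-2}$ of the Euclidean metric. By the bound on $\partial_sg$, the same holds for $\tilde g=\Phi^*g(\frac12)$. Also $|R_{\tilde g}|\le CD^{-4}$.

Consider the density
$$
\tilde u(z)=Z^{-1}\chi^2(z/D)\,(2\pi)^{-n/2}e^{-|z|^2/2}
$$
on $(\mathbb B_D,\tilde g)$. Its normalizing constant is $Z=1+O(D^{-2})$. On Euclidean space the standard Gaussian has $\mathcal W=0$ at $\tau=\frac12$. The cutoff, the normalization and the change of metric each alter $\mathcal W$ by $O(D^{-2})$. Hence (8), with $s=\tau=\frac12$, gives
$$
\int\tilde u\log\frac{u\circ\Phi}{\tilde u}\,dV_{\tilde g}\le CD^{-2}.\tag{11}
$$

We claim that $\Phi$ is injective on $\mathbb B_\lambda$. We find extra preimages by lifting paths, as in Cheeger–Gromov–Taylor [CGT]. Suppose that $\Phi(p)=\Phi(q)$ for distinct $p,q\in\mathbb B_\lambda$.

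For $|z-p|<1$, lift the image of the segment $[p,z]$ to a path starting at $q$. The lift has Euclidean length at most $2$, so it stays in $\mathbb B_{\lambda+2}\subset\mathbb B_{D/2}$ and exists along the whole segment. Its endpoint $z'$ satisfies $\Phi(z')=\Phi(z)$. By uniqueness of lifts, $z'\ne z$.

For $a,b>0$ we have $a\log(1+b/a)\ge\min(a,b)\log2$. So at every such $z$ the integrand of (11) is at least
$$
\tilde u(z)\log\Big(1+\frac{\tilde u(z')}{\tilde u(z)}\Big)\ge c\,e^{-(\lambda+2)^2/2}\ge c\,e^{-\lambda^2}=\frac cD .
$$
The integrand is nonnegative everywhere, so the integral is at least $c/D$. For large $D$ this contradicts (11), which proves the claim.

Thus $\Phi$ is a diffeomorphism from $\mathbb B_\lambda$ onto its image, so $\operatorname{inj}(x,1)\ge\lambda$. For $r\le\lambda$ it follows that
$$
|B_1(x,r)|=\operatorname{vol}\big(\mathbb B_r,\Phi^*g(1)\big)\ge(1-CD^{-2})\,\omega_nr^n .
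$$
This completes the proof of Theorem B, and hence of Theorem A. ∎

## References

- **[B]** R. H. Bamler, *Entropy and heat kernel bounds on a Ricci flow background*, arXiv:2008.07093.
- **[BL]** H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976).
- **[CGT]** J. Cheeger, M. Gromov and M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
- **[Cg]** L. Cheng, *Power series expansions for logarithmic Sobolev, $\mathcal W$-functionals and rigidity theorems*, arXiv:2409.06117.
- **[CMZ]** P.-Y. Chan, Z. Ma and Y. Zhang, *A local Sobolev inequality on Ricci flow and its applications*, J. Funct. Anal. (2023), arXiv:2111.05517.
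- **[Cn]** G. Chen, *Shi-type estimates and finite time singularities of flows of $G_2$ structures*, Q. J. Math. 69 (2018), arXiv:1703.08526.
- **[E]** J. Eichhorn, *The boundedness of connection coefficients and their derivatives*, Math. Nachr. 152 (1991).
- **[G]** A. Gray, *The volume of a small geodesic ball of a Riemannian manifold*, Michigan Math. J. 20 (1973).
- **[HN]** H.-J. Hein and A. Naber, *New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow*, Comm. Pure Appl. Math. 67 (2014).
- **[HP1]** S. Huang and Z. Peng, *Pseudolocality and strong uniqueness for complete Ricci flows*, arXiv:2610.18364.
- **[HP2]** S. Huang and Z. Peng, *Local entropy and pseudolocality for complete Ricci flows*, arXiv:2612.05623.
- **[HY]** W. He and L. Yan, *Pseudolocality of $G_2$-Laplacian flow*, arXiv:2610.38408.
- **[KL]** B. Kleiner and J. Lott, *Notes on Perelman's papers*, Geom. Topol. 12 (2008).
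- **[LW]** J. D. Lotay and Y. Wei, *Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness*, Geom. Funct. Anal. 27 (2017), arXiv:1504.07367.
- **[P]** G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.
- **[W]** B. Wang, *The local entropy along Ricci flow, Part B: the pseudo-locality theorems*, arXiv:2010.09981.
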